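\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Sf}{\mathbb S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\title{Totally geodesic foliations of arbitrary codimension on hypersurfaces,
and a characterization of the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dajczer, Rovenski and Tojeiro proved that a nowhere flat Euclidean hypersurface
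with a totally geodesic foliation of codimension one with complete leaves is
ruled or a partial tube, unless it contains a surface-like strip. We remove the
hypothesis on flat points and extend the theorem to leaves of any dimension
$k\ge2$, in all space forms. We show that a single leaf containing no
$(k-1)$-plane forces the whole hypersurface to be a partial tube. We then prove,
with no curvature hypothesis, that a homotopy sphere immersed as a Euclidean
hypersurface carries such a foliation only if it is a round sphere.
\end{abstract}

\section{Introduction}

\subsection*{Known results}

The main theorem of Dajczer, Rovenski and Tojeiro \cite[Theorem~2]{DRT} is the
following.

\begin{quote}
\emph{Let $f\colon M^n\to\R^{n+1}$, $n\ge3$, be an isometric immersion of a
nowhere flat connected manifold that carries a totally geodesic foliation of
codimension one with complete leaves. If $f$ contains no surface-like strip,
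then it is ruled or a partial tube over a curve.}
\end{quote}

A \emph{surface-like strip} is an open set isometric to
$\Sigma^2\times\R^{n-2}$ on which $f=g\times\mathrm{id}$, with
$g\colon\Sigma^2\to\R^3$.

Dajczer and Tojeiro \cite{DT} later gave the local classification in the absence
of flat points. They also extended the global theorem to the sphere and found
many further examples in hyperbolic space. Kashani, Vanaei and Yaghoobi
\cite{KVY} treated nowhere flat hypersurfaces of Minkowski space. All these
results concern foliations of codimension one.

In higher codimension, Tojeiro \cite{To} obtains a partial tube under two
additional assumptions: the distribution orthogonal to the leaves is integrable,
and it is preserved by all shape operators. Our main results assume neither.

\subsection*{New results}

All objects are smooth. We write $\Q_c^N$ for the simply connected space form of
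curvature $c\in\{-1,0,1\}$. An \emph{$m$-plane} is a complete connected totally
geodesic $m$-dimensional submanifold of $\Q_c^N$.

\medskip\noindent
\textbf{Standing assumptions.} $M^n$ is a connected Riemannian manifold with a
totally geodesic foliation whose leaves are complete and have dimension $k$,
where $2\le k\le n-1$. We put $q=n-k$. The tangent distribution of the foliation
is $D$, and $H=D^\perp$ is the \emph{horizontal} distribution.
\medskip

The manifold $M$ need not be complete. If it is, completeness of the leaves is
automatic.

Let $P_t$ be a smooth path of $m$-planes. The curves $x(t)\in P_t$ with
$x'(t)\perp P_t$ define isometries $\tau_t\colon P_0\to P_t$, which we call
\emph{orthogonal transport}. Indeed, if $P_t=g_t(P_0)$ for a path of isometries
$g_t$, then $g_t^{-1}x(t)$ follows a time-dependent Killing field of $P_0$.

\begin{definition}
An isometric immersion $f\colon M^n\to\Q_c^{n+p}$ is \emph{ruled} if it maps
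every leaf onto a $k$-plane. It is a \emph{partial tube} if the following hold.
\begin{itemize}
\item The leaves are the fibres $L_u$ of a locally trivial bundle
$\pi\colon M\to B$.
\item There is a smooth family $(P_u)_{u\in B}$ of $(k+p)$-planes with
$f(L_u)\subset P_u$.
\item For each path $u(t)$ in $B$ there is a smooth family of diffeomorphisms
$h_t\colon L_{u(0)}\to L_{u(t)}$ with $h_0=\mathrm{id}$ and
$f\circ h_t=\tau_t\circ f$, where $\tau_t$ is orthogonal transport along
$P_{u(t)}$.
\end{itemize}
\end{definition}

Thus a partial tube is swept out by rigid motions of a single leaf. For $q=1$,
the $P_u$ are the normal planes of any orthogonal trajectory, and $\tau_t$ is
parallel transport in its normal bundle. This is the partial tube over a curve
of \cite{DRT}. For $q>1$, transport around loops may be nontrivial, as in the
partial tubes of Carter and West \cite{CW}.

\begin{theorem}\label{A}
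Let $f\colon M^n\to\Q_c^{n+1}$ be an isometric immersion that is neither ruled
nor a partial tube. Then $c\le0$, and there is a nonempty open set $U\subset M$
with the following properties.
\begin{enumerate}
\item[(a)] $U$ is foliated by submanifolds that lie in the leaves, are tangent
to the kernel of the shape operator, and are mapped isometrically onto
$(k-1)$-planes.
\item[(b)] If $c=0$ and $H$ is integrable, each component of $U$ is isometric to
a product $\Sigma^{q+1}\times\R^{k-1}$ on which $f=g\times\mathrm{id}$, with
$g\colon\Sigma^{q+1}\to\R^{q+2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corA}
\begin{enumerate}
\item[(a)] The theorem of \cite{DRT} quoted above holds without the hypothesis
``nowhere flat''.
\item[(b)] Every isometric immersion $M^n\to\Sf^{n+1}$ is ruled or a partial
tube. If $k>n/2$, it is a partial tube.
\end{enumerate}
\end{corollary}

The next theorem replaces the hypothesis on strips, which concerns all of $M$,
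by a hypothesis on one leaf.

\begin{theorem}\label{B}
Let $f\colon M^n\to\Q_c^{n+1}$ be an isometric immersion. If there is one leaf
$L$ such that $f(L)$ contains no $(k-1)$-plane, then $f$ is a partial tube. In
particular, this holds if $c\le0$ and one leaf is compact.
\end{theorem}

The round spheres $\Sf^{4j+3}$ and $\Sf^{15}$ carry totally geodesic Hopf
fibrations with $k=3$ and $k=7$, respectively. The following theorem shows that
every immersed homotopy sphere with a foliation of our type is round.

\begin{theorem}\label{C}
Let $M^n$ be compact and let $f\colon M^n\to\R^{n+1}$ be an isometric immersion.
\begin{enumerate}
\item[(a)] If some leaf is null-homotopic in $M$, then $f$ is a tube of constant
radius around a compact immersed submanifold, possibly a point. The leaves are
great $k$-spheres of the normal spheres.
\item[(b)] If $M$ is a homotopy sphere, then $f$ is an embedding onto a round
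sphere.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corC}
A complete connected hypersurface of $\R^{n+1}$ with positive sectional
curvature that carries a totally geodesic foliation of dimension
$2\le k\le n-1$ is a round sphere.
\end{corollary}

Proposition~\ref{higher} gives a one-leaf criterion for immersions of higher
codimension. Section~\ref{examples} shows that Theorem~\ref{C} and
Corollary~\ref{corC} fail for $k=1$, and that Theorem~\ref{A}(b) fails without
integrability. When $H$ is not integrable, or $c=-1$, we do not classify the
sets $U$ beyond Theorem~\ref{A}(a).

The pointwise use of the Gauss equation below comes from
\cite[Proposition~8]{DRT}, and the proof of Theorem~\ref{A}(b) follows
\cite[Lemma~10]{DRT}. There are two new ingredients. First, away from
$\overline U$ the second fundamental form of the leaves is parallel along
horizontal paths. Second, when the leaves are round spheres and $k\ge2$, the map
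that assigns to each leaf its centre has a unique continuation property. On a
compact manifold this forces the map to have constant rank.

\section{Sliding along horizontal paths}

In this section $f\colon M^n\to\Q_c^{n+p}$ has arbitrary codimension. Let
$\alpha$ be its second fundamental form, and put
\[
\beta=\alpha|_{D\times D},\qquad \mu=\alpha|_{D\times H},\qquad
C_XY=-(\nabla_YX)^H\quad(X\in D,\ Y\in H).
\]
Thus $f$ is ruled if and only if $\beta\equiv0$. We give $D$ and $H$ the
projected connections.

Since the leaves are totally geodesic, $D$ and $H$ are parallel along them and
$R(D,D)D\subset D$. Hence the symmetric operator $R(\cdot,X)X$ preserves $H$ for
$X\in D$. For $X,X',X''\in D$ and $Y\in H$, the Gauss and Codazzi equations give
\begin{gather}
\<\mu(X,Y),\beta(X',X'')\>=\<\mu(X',Y),\beta(X,X'')\>,\label{gauss}\\
(\nabla_X\mu)(X',Y)=(\nabla_Y\beta)(X,X')+\mu(X',C_XY)+\mu(X,C_{X'}Y).
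\label{codazzi}
\end{gather}

Paths are piecewise smooth. The next lemma is essentially due to Blumenthal and
Hebda \cite{BH}. We include a proof that uses only completeness of the leaves.

\begin{lemma}\label{slide}
\begin{enumerate}
\item[(a)] Let $\sigma\colon[0,1]\to M$ be a horizontal path, and let
$h_0\colon\tilde L\to L$ be the universal covering of the leaf through
$\sigma(0)$. Then $h_0$ extends to a family $h_t$ of Riemannian coverings from
$\tilde L$ onto the leaves through $\sigma(t)$. The paths $t\mapsto h_t(y)$ are
horizontal, one of them is $\sigma$, and $dh_t(X)$ is parallel in $D$ along
them.
\item[(b)] If $O$ is a neighbourhood of $x$ in its leaf, the endpoints of
horizontal paths starting in $O$ form a neighbourhood of $x$ in $M$. Every point
of $M$ is joined to every leaf by a horizontal path.
\item[(c)] Along a geodesic $\gamma$ of a leaf, the solutions of
$J'=-C_{\gamma'}J$ are Jacobi fields. Hence $C=C_{\gamma'}$ satisfies
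$C'=C^2+R(\cdot,\gamma')\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\sigma$ is smooth. A \emph{sliding} of a connected open set
$O\subset\tilde L$ is a smooth family of maps $h_t$, $0\le t\le1$, from $O$ into
leaves, which starts at $h_0$ and has horizontal trajectories. For a sliding,
$\nabla_{\partial_t}dh_t(X)=\nabla_X\partial_th$ is horizontal. So $dh_t(X)$ is
parallel in $D$, and each $h_t$ is a local isometry. It follows that a sliding
is determined by any one of its trajectories.

Conversely, take $y\in\tilde L$ and a horizontal path starting at $h_0(y)$. For
$X\in T_y\tilde L$, let $X(t)$ be its parallel transport in $D$ along this path.
Put $\delta(s,t)=\exp(sX(t))$, which is defined for all $s$ because the leaves
are complete. The Jacobi field $J=\partial_t\delta$ has horizontal initial value
and initial derivative, so it stays horizontal. Thus
$h_t(\exp_yX)=\delta(1,t)$ is a sliding of any normal neighbourhood of $y$.

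Consequently, a germ of a sliding at any point of a convex ball extends uniquely
to the whole ball. By monodromy, the germ defined by $\sigma$ extends to
$\tilde L$. Local isometries between complete connected manifolds are coverings,
which proves (a).

(b) For the first assertion, work in a foliation chart and lift short radial
segments of the transversal horizontally, starting at points of $O$. By (a),
being joined by a horizontal path is an equivalence relation on leaves. Its
classes are open, so there is only one. Applying (a) again, the path can be made
to start at any given point of a leaf.

(c) The field $J=\partial_t\delta$ satisfies
$J'=(\nabla_{\partial_t}\partial_s\delta)^H=-C_{\gamma'}J$, and its initial
value in $H$ is arbitrary. Differentiating once more gives the equation for $C$.
\end{proof}

The following is a global form of a result of \cite{To}, with no integrability
assumption.

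\begin{proposition}\label{tube}
If $\mu\equiv0$, then $f$ is a partial tube. Moreover, every path in $B$ has a
horizontal lift starting at any point of its initial fibre, and these lifts
define the maps $h_t$.
\end{proposition}

\begin{proof}
Let $P(x)$ be the $(k+p)$-plane through $f(x)$ orthogonal to $f_*H_x$. Use the
standard model of $\Q_c^{n+p}$ in a Euclidean or Lorentzian vector space. For
$X\in D$ and a horizontal field $Y$, the ordinary derivative of $f_*Y$ along $X$
is $f_*\nabla_XY\in f_*H$. So $f_*H$, and hence $P$, is constant on each leaf.

If $dP(Y)=0$ for some $Y\in H$, then $f_*Y$ is tangent to $P$, so $Y=0$. Thus
$P$ is a map into the manifold of planes with $\ker dP=D$.

Let $\Sigma$ be a small transversal disc on which $P$ is an embedding. Let
$M_\Sigma$ be the union of the leaves that meet $\Sigma$, an open set. Then
$\pi=(P|_\Sigma)^{-1}\circ P\colon M_\Sigma\to\Sigma$ is a submersion whose
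fibres are single leaves.

A path in $\Sigma$ has a horizontal lift over some interval around each
parameter value. By Lemma~\ref{slide}(a), it has lifts over that same interval
through all points of the fibres concerned. By compactness of the parameter
interval, horizontal lifts exist globally. So $\pi$ is a locally trivial bundle,
and the discs $\Sigma$ are charts of the leaf space $B$.

To see that $B$ is Hausdorff, fix a Riemannian metric on the manifold of planes.
Measure a horizontal path by the length of its image under $P$. This length is
unchanged by sliding. Let $L$ be the leaf through the centre of $\Sigma$. For
small $\varepsilon$, any horizontal path from $L$ of length less than
$2\varepsilon$ stays in $M_\Sigma$. Indeed, up to a first exit time it would
project into a compact subset of $\Sigma$, and the lift of this projection stays
in $M_\Sigma$, endpoint included.

Now let $L'\ne L$ be another leaf. The leaves reached from $L$, respectively
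$L'$, by horizontal paths of length less than $\varepsilon$ form neighbourhoods
of $L$ and $L'$ in $B$. If these neighbourhoods meet, then $L'\subset M_\Sigma$,
and $L,L'$ can be separated in the chart $\Sigma$.

Finally, the image under $f$ of a horizontal lift of $u(t)$ is an orthogonal
trajectory of the planes $P_{u(t)}$. Hence $f\circ h_t=\tau_t\circ f$.
\end{proof}

Call $x\in M$ \emph{nondegenerate} if the only linear map $\phi$ from $D_x$ to
the normal space of $f$ for which $\<\phi X,\beta(X',X'')\>$ is totally
symmetric is $\phi=0$. For instance, this holds if, for every normal subspace of
dimension $s\ge1$, the projection of $\beta$ to it has nullity less than $k-s$.
Indeed, $\ker\phi$ lies in the nullity of the projection of $\beta$ to the image
of $\phi$.

\begin{proposition}\label{higher}
If the nondegenerate points of $f\colon M^n\to\Q_c^{n+p}$ are dense in one leaf,
then $f$ is a partial tube.
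\end{proposition}

\begin{proof}
The nondegenerate points form an open set. On it, $\mu=0$ by \eqref{gauss}, and
so $\nabla_Y\beta=0$ for $Y\in H$ by \eqref{codazzi}. A horizontal path cannot
leave this set: $\beta$ would be parallel up to the first exit point, which
would then be nondegenerate. By Lemma~\ref{slide}, the set is dense in every
leaf. Hence $\mu\equiv0$, and Proposition~\ref{tube} applies.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

From now on $p=1$. Using a local unit normal, we regard $\alpha,\beta,\mu$ as
real valued, and we write $A$ for the shape operator. Define
\[
U=\{x\in M:\ \beta_x\ne0\ \text{and}\ \mu_x\ne0\}.
\]
By \eqref{gauss}, the linear forms $\mu(\cdot,Y)$ and $\beta(\cdot,X'')$ on $D$
are always linearly dependent. So, locally on $U$, there are a unit field
$X\in D$, a nowhere zero function $\rho$ and a nowhere zero field $V\in H$ with
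\begin{equation}\label{form}
\beta=\rho\,X^\flat\otimes X^\flat,\qquad \mu=X^\flat\otimes V^\flat .
\end{equation}
In particular, on $U$ the distribution $D_0=\ker\beta$ has rank $k-1$ and lies
in $\ker A$.

Outside $\overline U$ we have
\begin{equation}\label{parallel}
\nabla_Y\beta=0\quad\text{on }M\setminus\overline U,\ \text{for all }Y\in H.
\end{equation}
Indeed, $\beta$ vanishes on the open set $\{\mu\ne0\}\setminus\overline U$, and
\eqref{codazzi} gives $\nabla_Y\beta=0$ on the interior of $\{\mu=0\}$. These
two sets cover a dense subset of $M\setminus\overline U$.

For a leaf $L$, let $O_L$ be the interior in $L$ of the set where
$\rank\beta\le1$. Let $\cZ$ be the union, over all leaves, of the closures of
$O_L$ in $L$. By the Gauss equation, $\rank\beta\le1$ at a point exactly when
all sectional curvatures of $L$ equal $c$ there. This condition is intrinsic. So
by Lemma~\ref{slide}(a), a horizontal path that meets $\cZ$ lies in $\cZ$. By
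Lemma~\ref{slide}(b), the complement of $\cZ$ is then open in $M$. As
$U\subset\cZ$, we obtain $\overline U\subset\cZ$.

The next lemma is a variant of the classical argument for rulings of flat
hypersurfaces (see \cite{HN}). Here the geodesic may run along the boundary of
the flat region.

\begin{lemma}\label{ruling}
Let $\gamma\colon[0,a]\to L\cap\cZ$ be a unit speed geodesic of a leaf $L$.
Suppose that $\beta\ne0$ and $\gamma'\in\ker\beta$ at $\gamma(0)$. Then the same
holds along all of $\gamma$, and $w=1/|\beta|$ satisfies $w''=-cw$.
\end{lemma}

\begin{proof}
Near a point of $L\cap\cZ$ where $\beta\ne0$, the eigenvalue $\rho$ of $\beta$
of largest modulus is simple. It has a smooth unit eigenfield $X$ on a
neighbourhood in $L$. Put $\kappa=\nabla_XX$.

On $O_L$ we have $\beta=\rho X^\flat\otimes X^\flat$, and $\beta$ is a Codazzi
tensor of $L$. Let $T,T'\perp X$ be tangent to $L$. The equations
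\[
(\nabla_T\beta)(X,T')=(\nabla_X\beta)(T,T'),\qquad
(\nabla_T\beta)(X,X)=(\nabla_X\beta)(T,X),\qquad R(T,X)X=cT
\]
give, in this order,
\begin{equation}\label{flat}
\nabla_TX=0,\qquad T\rho=\<\kappa,T\>\rho,\qquad
\nabla_T\kappa=\<\kappa,T\>\kappa+cT.
\end{equation}
By continuity, \eqref{flat} also holds at the points of the closure of $O_L$ in
this neighbourhood.

Consider the maximal initial interval on which $\beta\ne0$ along $\gamma$, and
put $\lambda=\<\kappa,\gamma'\>$. The first equation gives
$\<\gamma',X\>'=\lambda\<\gamma',X\>$, so $\gamma'\perp X$ on this interval. The
other two give $\rho'=\lambda\rho$ and $\lambda'=\lambda^2+c$. Hence $w''=-cw$.
So $w$ is bounded, $\beta$ cannot tend to zero, and the interval is all of
$[0,a]$.
\end{proof}

\begin{lemma}\label{strip}
A complete geodesic tangent to $D_0$ at a point of $U$ stays in $U$ and stays
tangent to $D_0$. If $U\ne\emptyset$, then $c\le0$ and $U$ has properties
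{\rm(a)} and {\rm(b)} of Theorem~\ref{A}.
\end{lemma}

\begin{proof}
Work on $U$, with $T\in D_0$ and $Y\in H$. By \eqref{form} and \eqref{flat}, the
Codazzi equations
$(\nabla_T\alpha)(X,Y)=(\nabla_X\alpha)(T,Y)=(\nabla_Y\alpha)(T,X)$ read
\begin{equation}\label{three}
\<\nabla_TV,Y\>=\<\kappa,T\>\<V,Y\>=\<C_TY,V\>-\rho\<\nabla_YT,X\>.
\end{equation}
Comparing the first equality with \eqref{flat}, we see that
$|\mu|/|\beta|=|V|/|\rho|$ is constant along curves tangent to $D_0$.

Let $\gamma$ be a unit speed geodesic with $\gamma'(0)\in D_0$ and
$\gamma([0,a))\subset U$. By Lemma~\ref{ruling}, $\gamma$ is tangent to $D_0$ on
$[0,a)$, and $\beta\ne0$ at $\gamma(a)$. Hence also $\mu\ne0$ at $\gamma(a)$, so
$\gamma(a)\in U$. This proves the first assertion.

Since $k\ge2$, such a geodesic exists whenever $U\neq\emptyset$. Along it, $w$
is a positive solution of $w''=-cw$ on all of $\R$, so $c\le0$. By \eqref{flat},
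$D_0$ is integrable with totally geodesic leaves. These leaves are complete and
tangent to $\ker A$. So $f$ maps them isometrically onto $(k-1)$-planes, which
proves (a).

Now let $c=0$ and let $H$ be integrable. Then $w$ is affine and positive, hence
constant. This holds for every direction in $D_0$, so $\kappa=0$.

For $T\in D_0$ we have $R(\cdot,T)T=0$. By Lemma~\ref{slide}(c), the solutions
of $J'=-C_{\gamma'}J$ along the geodesic with $\gamma'(0)=T$ are
$J(s)=(1-sC_T)J(0)$ in a parallel frame. A nonzero solution of this linear first
order equation never vanishes. So $C_T$ has no nonzero real eigenvalue.
Integrability of $H$ makes $C_T$ symmetric, hence $C_T=0$. Then \eqref{three}
gives $\<\nabla_YT,X\>=0$.

We have shown that $D_0$ is parallel on $U$. Since $D_0\subset\ker A$, the space
$f_*D_0$ is a fixed subspace $\R^{k-1}$ on each component $W$ of $U$. The fields
$f_*^{-1}v$, $v\in\R^{k-1}$, commute and are complete on $W$. They define an
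action of $\R^{k-1}$ on $W$ with $f(v\cdot x)=f(x)+v$. Put
$\Sigma=W\cap f^{-1}((\R^{k-1})^\perp)$. The action identifies $W$ with
$\Sigma\times\R^{k-1}$ and $f$ with $f|_\Sigma\times\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma~\ref{strip}, it suffices to show that $U\ne\emptyset$. Suppose that
$U=\emptyset$. Since $f$ is not a partial tube, Proposition~\ref{tube} gives a
point where $\mu\ne0$. Let $L$ be its leaf.

By \eqref{parallel}, equation \eqref{codazzi} is a homogeneous linear
differential equation for $\mu$ along every curve in $L$. So $\mu$ vanishes
nowhere on $L$. As $U=\emptyset$, it follows that $\beta=0$ on $L$. Every point
of $M$ is joined to $L$ by a horizontal path, and $\beta$ is parallel along this
path. Hence $\beta\equiv0$ and $f$ is ruled, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Part (a) follows because $H$ is integrable when $q=1$. For (b), it remains to
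show that a ruled $f\colon M^n\to\Sf^{n+1}$ has $k\le n/2$.

Slide a leaf along a horizontal path with nonzero initial velocity. The maps
$f\circ h_t$ are restrictions to $\Sf^k$ of linear isometries
$F_t\colon\R^{k+1}\to\R^{n+2}$. The image of $F_0'$ is orthogonal to that of
$F_0$. By Lemma~\ref{slide}(c) the variation field has no zeros, so $F_0'$ is
injective. Thus $2(k+1)\le n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly $f$ is not ruled. By the proof of Theorem~\ref{A}, it suffices to show
that $U=\emptyset$.

\emph{Claim. If a horizontal path $\sigma$ joins $y\in L$ to a point of $U$,
then $\beta_y=0$.}

Suppose $\beta_y\ne0$, and let $x=\sigma(t_1)$ be the first point of $\sigma$ in
$\overline U$. By \eqref{parallel}, $\beta$ is parallel along
$\sigma|_{[0,t_1]}$. So $\beta_x\ne0$. Choose $x_j\in U$ with $x_j\to x$. Then
$\beta_x$ has rank one and $\ker\beta_x=\lim D_0(x_j)$. By Lemma~\ref{strip} and
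continuity, every complete geodesic tangent to $\ker\beta_x$ lies in
$\overline U\subset\cZ$.

Slide these geodesics back along $\sigma|_{[0,t_1]}$. They become the complete
geodesics of $L$ tangent to $\ker\beta_y$, which therefore lie in $\cZ$. By
Lemma~\ref{ruling}, they remain tangent to $\ker\beta$. So $f$ maps them to
complete geodesics of $\Q_c^{n+1}$, and these fill a $(k-1)$-plane in $f(L)$.
This contradiction proves the claim.

Now suppose that $x\in U$, and join $x$ to $L$ by a horizontal path. The
complete geodesics through $x$ tangent to $D_0(x)$ lie in $U$. Slide them to
$L$. By the claim, $\beta$ vanishes along the resulting geodesics. Their images
again fill a $(k-1)$-plane in $f(L)$, a contradiction.
\end{proof}

\section{Families of spheres}\label{spheres}

This section studies the centres of a family of round leaves. A
\emph{configuration} consists of the following data:
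\begin{itemize}
\item a connected manifold $B$ and a Euclidean vector space $\E$ with
$\dim\E=\dim B+m$, where $m\ge3$;
\item a subbundle $E\subset B\times\E$ of rank $m$;
\item a map $z\colon B\to\E$ with $dz(T_uB)\perp E_u$ for all $u$.
\end{itemize}
Put $K_u=\ker dz_u$ and $I_u=dz(T_uB)$. For $e\in E_u$, define
$\omega_e\colon T_uB\to E_u^\perp$ as the $E_u^\perp$-component of the
derivative of any section of $E$ through $e$. It depends linearly on $e$.

Regard $e\in E_u$ as a constant vector. Then $u$ is a critical point of
$\<z,e\>$, and differentiating the relation $dz\perp E$ gives
\begin{equation}\label{Q}
Q_e(\xi,\xi'):=\<dz(\xi),\omega_e\xi'\>=-\Hess_u\<z,e\>(\xi,\xi').
\end{equation}
In particular, $Q_e$ is symmetric, so $\omega_e(K_u)\perp I_u$.

Call the configuration \emph{regular} if $\omega_e$ is injective on $K_u$ for
all $u$ and all nonzero $e\in E_u$. In that case, counting dimensions,
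\begin{equation}\label{iso}
\omega_e\colon K_u\longrightarrow(E_u\oplus I_u)^\perp
\quad\text{is an isomorphism for }e\ne0.
\end{equation}
We write $\mathrm{pr}_I$ for orthogonal projection onto a subspace $I$.

\begin{lemma}\label{level}
In a regular configuration, every connected component of a level set of $z$ is
an embedded submanifold, open in that level set, with tangent space $K_u$ at
each of its points $u$. More precisely, near $u$ the level sets of $z$ and of
$\mathrm{pr}_{I_u}\circ z$ through $u$ coincide.
\end{lemma}

\begin{proof}
Fix $u$, and write $I=I_u$ and $K=K_u$. The map $\mathrm{pr}_I\circ z$ is a
submersion near $u$. Let $\Sigma$ be its local level set through $u$, so that
$T_u\Sigma=K$. The map $g=z|_\Sigma-z(u)$ takes values in $I^\perp$, and
$dg_u=0$. We must show that $g$ is constant near $u$.

Choose a local frame $e_0,\dots,e_{m-1}$ of $E$ and coordinates on $\Sigma$. Let
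the subscripts $i,j,l$ denote partial derivatives. Differentiating
$\<g_i,e_a\>=0$ gives
\begin{equation}\label{d1}
\<g_{ij},e_a\>=-\<g_i,e_{a,j}\>.
\end{equation}
Hence $\<g_i,e_{a,j}\>=\<g_j,e_{a,i}\>$. Differentiating this gives
\begin{equation}\label{d2}
\<g_{il},e_{a,j}\>-\<g_{jl},e_{a,i}\>=\<g_j,e_{a,il}\>-\<g_i,e_{a,jl}\>.
\end{equation}
At each point of $\Sigma$, the left sides of \eqref{d1} and \eqref{d2} define a
linear map on symmetric arrays $(g_{ij})$ with entries in $I^\perp$. We claim
that this map is injective at $u$.

Let $\theta\colon K\times K\to I^\perp$ be symmetric and in its kernel. Then
$\theta$ takes values in $(E_u\oplus I)^\perp$, and each form
\[
t_a(\xi_1,\xi_2,\xi_3)=\<\theta(\xi_1,\xi_2),\omega_{e_a}\xi_3\>
\]
is totally symmetric. Put $t=t_0$. Using \eqref{iso}, define
$\Gamma_a=\omega_{e_0}^{-1}\omega_{e_a}\colon K\to K$ for $a=1,2$. Since
$t(\cdot,\cdot,\Gamma_a\cdot)=t_a$ is symmetric, $\Gamma_a$ can be moved from
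any argument of $t$ to any other. So $\Gamma_a$ preserves
$K'=\{\xi\in K:t(\xi,\cdot,\cdot)=0\}$, and
\[
t(\Gamma_1\Gamma_2\xi_1,\xi_2,\xi_3)=t(\xi_1,\Gamma_1\xi_2,\Gamma_2\xi_3)
=t(\Gamma_2\Gamma_1\xi_1,\xi_2,\xi_3).
\]
Thus $\Gamma_1$ and $\Gamma_2$ commute on $K/K'$. (This is the commutativity of
the centre of a cubic form; see \cite{Ha}.)

If $K/K'\ne0$, they have a common complex eigenvector there, with eigenvalues
$\lambda_1,\lambda_2\in\mathbb C$. There is a nontrivial real relation
$a_0+a_1\lambda_1+a_2\lambda_2=0$. Then $a_0+a_1\Gamma_1+a_2\Gamma_2$ is
singular on $K/K'$, and hence on $K$. This contradicts \eqref{iso} for
$e=a_0e_0+a_1e_1+a_2e_2$. So $t=0$, and $\theta=0$ by \eqref{iso}. The claim is
proved.

Injectivity persists near $u$. Therefore \eqref{d1} and \eqref{d2} give
$|d^2g|\le\mathrm{const}\cdot|dg|$ on a coordinate ball around $u$. Since
$dg_u=0$, Gronwall's inequality along rays gives $dg=0$ on this ball.
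\end{proof}

We call the components of the level sets of $z$ \emph{level components}. By
Lemma~\ref{level}, the rank of $dz$ is constant along each of them.

\begin{lemma}\label{max}
Consider a regular configuration with $B$ compact. Let $v\in\E$ be nonzero, and
let $F$ be a level component on which $\<z,v\>$ attains its maximum over $B$.
Then $I_u$ is independent of $u\in F$, and $v\in E_u$ for some $u\in F$.
\end{lemma}

\begin{proof}
Let $\hat F$ be $E|_F$ minus the zero section. Define
$\Psi\colon\hat F\to\E\setminus\{0\}$ by $\Psi(u,e)=e$. By Lemma~\ref{level} and
\eqref{iso}, $\Psi$ is an immersion, and its differential at $(u,e)$ has image
$I_u^\perp$. It is proper because $F$ is compact. So $\Psi^{-1}(v)$ is finite.

Every $u\in F$ is a critical point of $\<z,v\>$, so $v\in I_u^\perp$. Hence
there is a vector field on $\hat F$ that $d\Psi$ maps to $v$. Its local flow
$\varphi_t$ satisfies $\Psi\circ\varphi_t=\Psi+tv$. So the image of $d\Psi$ is
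constant along trajectories.

Given $u\in F$, choose $e\in E_u\setminus\R v$. By properness, the trajectory
$(u(t),e+tv)$ through $(u,e)$ exists for all $t$. Let $u_\infty$ be an
accumulation point of $u(t)$ as $t\to\infty$. Since $v+e/t\in E_{u(t)}$, we get
$(u_\infty,v)\in\Psi^{-1}(v)$. Also $I_u=I_{u_\infty}$. Thus the continuous map
$u\mapsto I_u$ takes finitely many values on the connected set $F$, and so it is
constant.
\end{proof}

\begin{lemma}\label{const}
If $B$ is compact and $\omega_e$ is invertible for every nonzero $e\in E$, then
$z$ is constant.
\end{lemma}

\begin{proof}
The configuration is regular. Take $v$ and $u$ as in Lemma~\ref{max}, with
$v\in E_u$. By \eqref{Q}, $Q_v\ge0$. For nonzero $e\in E_u$, the rank of $Q_e$
equals that of $dz_u$. So the signature of $Q_e$ is constant on the connected
set $E_u\setminus\{0\}$. As $Q_{-v}=-Q_v$, we conclude that $Q_v=0$, and hence
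$dz_u=0$. By Lemma~\ref{level}, the level component through $u$ is open in $B$.
It is also closed, so it is all of $B$.
\end{proof}

Fix $r>0$ and let $E(r)$ be the bundle of spheres of radius $r$ in $E$. The map
$(u,e)\mapsto z(u)+e$ is an immersion of $E(r)$ exactly when
\begin{equation}\label{imm}
J_e:=dz+\omega_e\colon T_uB\to E_u^\perp
\quad\text{is invertible for all }(u,e)\in E(r).
\end{equation}
This condition implies regularity. Under it, the operator
$S_e=\omega_eJ_e^{-1}$ on $E_u^\perp$ is symmetric by \eqref{Q}, and
\begin{equation}\label{S}
dz=(1-S_e)J_e,\qquad J_{-e}=(1-2S_e)J_e,\qquad
Q_e(\xi,\xi)=\<S_e(1-S_e)J_e\xi,J_e\xi\>.
\end{equation}

\begin{proposition}\label{rank}
Let $B$ be compact and assume \eqref{imm}. Then $dz$ has constant rank. The
level components form a compact connected manifold $N$, and $z$ induces an
immersion $\bar z\colon N\to\E$. The map $(u,e)\mapsto([u],e)$ is a
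diffeomorphism from $E(r)$ onto the normal sphere bundle of radius $r$ of
$\bar z$.
\end{proposition}

\begin{proof}
By \eqref{S}, $1/2$ is never an eigenvalue of $S_e$. So the number $b$ of
eigenvalues less than $1/2$, counted with multiplicity, is constant on the
connected manifold $E(r)$. By \eqref{S} again,
\begin{equation}\label{lower}
\rank dz\ge b\quad\text{everywhere}.
\end{equation}
Call a level component \emph{good} if $I_u$ is constant along it and has
dimension $b$. Let $\cG$ be the union of the good components. We show that
$\cG=B$.

\smallskip
\emph{Step 1: $\cG$ is nonempty.} Apply Lemma~\ref{max} with $|v|=r$, and choose
$u\in F$ with $v\in E_u$. Since $Q_v\ge0$, the eigenvalues of $S_v$ lie in
$[0,1]$. In particular $1-S_v\ge0$. The rank of $1-S_e$ equals $\rank dz_u$ for
all $e$ in the connected sphere $E(r)_u$. Hence also $1-S_{-v}\ge0$.

On the other hand, $Q_{-v}\le0$. So each eigenvalue $s$ of $S_{-v}$ satisfies
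$s\le1$ and $s(1-s)\le0$. That is, $s=1$ or $s\le0$. Therefore $\rank dz_u=b$,
and $F$ is good.

\smallskip
\emph{Step 2: $\cG$ is open.} Let $F$ be good, with $I_u=I$ on $F$. The map
$\mathrm{pr}_I\circ z$ is a submersion along $F$, and $F$ is a compact
submanifold of codimension $b$ on which this map is constant. So a neighbourhood
of $F$ is diffeomorphic to the product of $F$ and a ball in $I$, with
$\mathrm{pr}_I\circ z$ as the second projection.

Let $F_y$ be a slice of this product close to $F$. Along $F$ we have
$E\subset I^\perp$. So $\mathrm{pr}_{I^\perp}E$ is a bundle of rank $m$ over
$F_y$. The differential of $z|_{F_y}$ takes values in $I^\perp$ and is
orthogonal to $E$, hence also to $\mathrm{pr}_{I^\perp}E$. Moreover,
$\dim I^\perp=\dim F_y+m$. Thus
\[
\bigl(F_y,\ I^\perp,\ \mathrm{pr}_{I^\perp}E,\ \mathrm{pr}_{I^\perp}\circ z\bigr)
\]
is a configuration.

For the slice $F$ itself, all its maps $\omega_e$ with $e\ne0$ are invertible,
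by \eqref{iso}. By compactness the same holds for all nearby slices. By
Lemma~\ref{const}, $z$ is constant on each of them. So near $F$ the map $z$ is
an embedding of the ball composed with the projection. The nearby slices are
therefore good level components.

\smallskip
\emph{Step 3: $\cG$ is closed.} Let $u_j\in\cG$ converge to $u$, and let $F$ be
the level component of $u$. By semicontinuity and \eqref{lower},
$\rank dz_u=b$. So the rank is $b$ along $F$.

Choose a product chart around $u$ for the submersion
$\mathrm{pr}_{I_u}\circ z$, with connected slices. By Lemma~\ref{level}, we may
assume that the slice $\Sigma$ through $u$ is a neighbourhood of $u$ in $F$. Let
$\Sigma_j$ be the slice through $u_j$, and let $F_j$ be the level component of
$u_j$. Within the chart, $F_j$ is contained in $\Sigma_j$, is closed in it, and
has the same dimension. Hence $\Sigma_j\subset F_j$.

Every $u'\in\Sigma$ is a limit of points $u_j'\in\Sigma_j$, so
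$u'\in\overline\cG$. Since all the ranks involved equal $b$,
\[
I_{u'}=\lim I_{u'_j}=\lim I_{u_j}=I_u.
\]
The same argument applies at every point of $F\cap\overline\cG$. So this set is
open and closed in $F$, and the image of $dz$ is locally constant on it. Thus
$F$ is good.

\smallskip
We conclude that $\cG=B$. By Step 2, each level component has arbitrarily small
product neighbourhoods whose slices are level components. These make the set $N$
of level components a compact connected Hausdorff manifold of dimension $b$, on
which $z$ induces an immersion $\bar z$.

The map $(u,e)\mapsto([u],e)$ takes values in the normal sphere bundle, because
$E_u\perp I_u$. Its composition with the normal exponential map is the immersion
$z+e$, and both manifolds have dimension $\dim\E-1$. So it is a local
diffeomorphism. Over a point $F\in N$, it is a local diffeomorphism from the
compact connected manifold $E(r)|_F$ to a sphere of dimension at least
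$m-1\ge2$. Hence it is bijective.
\end{proof}

\section{Proofs of Theorem \ref{C} and Corollary \ref{corC}}

We first relate partial tubes to configurations. Let $f\colon M^n\to\R^{n+1}$ be
a partial tube. The spaces $f_*H$ are the normal spaces of the planes $P_u$, so
$\mu=0$.

Suppose that $f$ maps one leaf diffeomorphically onto a round sphere of radius
$r$. By orthogonal transport, the same holds for all leaves. Let $z(u)$ be the
centre of $f(L_u)$, and let $E_u$ be the direction space of $P_u$. Its dimension
is $m=k+1\ge3$.

If $\eta$ is the unit normal pointing towards the centres, then
$z\circ\pi=f+r\eta$. The differential of this map is $f_*(1-rA)$, which takes
values in $f_*H=E^\perp$. So $(B,\R^{n+1},E,z)$ is a configuration. The map
$x\mapsto(\pi(x),-r\eta(x))$ identifies $M$ with $E(r)$ and $f$ with $z+e$. In
particular \eqref{imm} holds, and $S_e$ corresponds to $rA|_H$.

\begin{proof}[Proof of Theorem \ref{C}(a)]
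Since $f(M)$ is bounded, $f$ is a partial tube by Theorem~\ref{B}. The leaves
are fibres of $\pi$, so they are compact. Let $L=L_{u_0}$ be null-homotopic, and
fix $y_0\in L$. Choose a smooth map $G\colon L\times[0,1]\to M$ with
$G(y,0)=y_0$ and $G(y,1)=y$.

Let $\hat G(y,t)\in L$ be the endpoint of the horizontal lift of
$\pi\circ G(y,\cdot)|_{[t,1]}$ that starts at $G(y,t)$. Then $\hat G$ is a
homotopy in $L$ from $\hat G(\cdot,0)$ to the identity. So $\hat G(\cdot,0)$ has
degree one modulo $2$, and is surjective.

Thus every $y\in L$ is the image of $y_0$ under transport around some loop in
$B$. It follows that $f(y)=\tau(f(y_0))$ for an isometry $\tau$ of $P_{u_0}$
that preserves $f(L)$. Every such isometry fixes the centre of the smallest ball
of $P_{u_0}$ containing $f(L)$. Hence $f(L)$ lies in a round $k$-sphere. Since
$L$ is compact and $k\ge2$, $f|_L$ is a diffeomorphism onto this sphere. The
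discussion above and Proposition~\ref{rank} now give the result.
\end{proof}

For part (b) we use the following consequence of Herbert's multiple point
formula \cite{He}; see also \cite{EG}.

\begin{quote}
\emph{Let $N$ be a closed oriented manifold of dimension $ld$, immersed in
$\R^{(l+1)d}$, with $d$ even and normal Euler class $\chi$. Then $l+1$ divides
$\<\chi^l,[N]\>$.}
\end{quote}

Indeed, perturb the immersion so that it is self-transverse. Let
$m_j\in H^{(j-1)d}(N;\mathbb Z)$ be the class dual to the $j$-fold points in
$N$. For a Euclidean target, Herbert's formula reads $m_{j+1}=-\chi\,m_j$, with
$m_1=1$. So $(-1)^l\<\chi^l,[N]\>$ is the signed number of preimages of
$(l+1)$-fold points. Each such point has $l+1$ preimages, and they have the same
sign because $d$ is even.

\begin{proof}[Proof of Theorem \ref{C}(b)]
The leaves have dimension less than $n$, so they are null-homotopic. By (a), $M$
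is the normal sphere bundle of an immersed closed connected manifold $N^b$. Its
codimension is $d=n+1-b\ge k+1\ge3$. We must show that $b=0$.

Suppose $b>0$. Since $M$ is simply connected, so is $N$. Orient $N$ and its
normal bundle, and let $\chi\in H^d(N;\mathbb Z)$ be the normal Euler class. For
$0<j\le b$ we have $H^j(M;\mathbb Z)=0$. By the Gysin sequence, multiplication
by $\chi$ therefore maps $H^{j-d}(N;\mathbb Z)$ onto $H^j(N;\mathbb Z)$.

It follows that $b=ld$ for some $l\ge1$, and that $\chi^l$ generates
$H^b(N;\mathbb Z)\cong\mathbb Z$. In particular $2\chi\ne0$, so $d$ is even. By
the statement above, $l+1$ divides $\<\chi^l,[N]\>=\pm1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Choose the unit normal so that $A>0$. By Theorem~\ref{A}, $f$ is a partial tube.
So $\mu=0$, and $\nabla_Y\beta=0$ for $Y\in H$. Hence each function
$\psi=\tr\bigl((A|_D)^j\bigr)$ satisfies $d\psi(H)=0$. Its gradient $X$ lies in
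$D$, and $\<C_XY,Y'\>=-\Hess\psi(Y,Y')$ is symmetric.

Suppose $X\ne0$ at some point, and let $\gamma$ be the complete geodesic with
initial velocity $X$. The solution $C$ of the Riccati equation in
Lemma~\ref{slide}(c) is symmetric initially, hence for all time. Positive
curvature then gives $(\tr C)'>(\tr C)^2/q$ on all of $\R$, which is impossible.

So the leaves are complete hypersurfaces of $(k+1)$-planes with constant
positive principal curvatures. By the theorem of Levi-Civita and Segre, Euclidean
hypersurfaces with constant principal curvatures are pieces of hyperplanes,
spheres or spherical cylinders (see \cite{CR}). Hence the leaves are round
spheres, and the discussion at the start of this section applies.

Both $S_e$ and $S_{-e}=S_e(2S_e-1)^{-1}$ are positive definite, so $S_e>1/2$.
Thus $A>1/(2r)$, and $M$ is compact by the Bonnet--Myers theorem. The Gauss map
is then a covering of $\Sf^n$, hence a diffeomorphism. Now apply
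Theorem~\ref{C}(b).
\end{proof}

\section{Sharpness}\label{examples}

\begin{example}[The condition $k\ge2$ is necessary]
Let $0<a_1<a_2$, and consider the ellipsoid
$|w_1|^2/a_1^2+|w_2|^2/a_2^2=1$ in $\mathbb C^2$. The Killing field
$(iw_1/a_1,iw_2/a_2)$ has unit length on it, so its orbits form a foliation by
geodesics. The ellipsoid is not round, and the generic orbit is not planar. So
Theorem~\ref{C}, Corollary~\ref{corC} and the compact-leaf statement of
Theorem~\ref{B} all fail for $k=1$.
\end{example}

\begin{example}[Nontrivial tubes occur in Theorem \ref{C}(a)]
Take a thin tube $N\times\Sf^7$ around a compact submanifold $N$ of codimension
$8$ with trivial normal bundle. The normal spheres are totally geodesic in the
tube. Their Hopf fibrations give a totally geodesic foliation by null-homotopic
$3$-spheres.
\end{example}

\begin{example}[Integrability is necessary in Theorem \ref{A}(b)]
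On $\Omega=\{x^2+y^2<1\}\times\R$ define
\[
\psi(x,y,t)=\bigl(x-ty,\ y+tx,\ t,\ \tfrac12(x^2-y^2)-txy\bigr)\in\R^4.
\]
This is a hypersurface. Its unit normal $\nu$ is proportional to $(-x,y,-xy,1)$,
so it does not depend on $t$. With $\zeta=x+iy$ and $w=(1+it)\zeta$, we have
$|d\zeta|\le|dw|+|dt|$. Hence the shape operator of $\psi$ is bounded.

Let $g=(g_1,g_2,g_3)\colon T^2\to\R^3$ be a standard torus of revolution close
to the origin, with unit normal $(n_1,n_2,n_3)$. Then
\[
f=(\psi+g_1\nu,\ g_2,\ g_3)\colon\ \Omega\times T^2\to\R^6
\]
is an immersion with unit normal $\eta=(n_1\nu,n_2,n_3)$. Each slice
$\zeta=\mathrm{const}$ is a Riemannian product $\R\times T^2$ whose second
fundamental form in $\R^6$ is proportional to $\eta$. So the slices are totally
geodesic in $\Omega\times T^2$.

Foliate $T^2$ by the geodesics that have a fixed small positive Clairaut
constant and cross the parallels in a fixed direction. They are nowhere tangent
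to a principal direction, so they are not planar. Their products with $\R$ form
a totally geodesic foliation of $\Omega\times T^2$ with complete leaves and
$k=2$. No leaf lies in a $3$-plane, so $f$ is neither ruled nor a partial tube
for this foliation.

However, the six components of $\eta$ are linearly independent on every nonempty
open set. So no open part of $f$ is a cylinder.
\end{example}

\end{document}
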